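\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{Droplet Growth and Metastability of Active Ising Flocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hydrodynamic equations of the active Ising model in dimension $d\ge2$.
Simulations and formal asymptotics by Benvegnen \textit{et al.} indicate that its ordered phase is only metastable, because a finite droplet moving against the flock grows forever.
We prove this growth at every subcritical temperature when the P\'eclet number is large.
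In the whole space, turning around the particles in one ball creates a droplet that spreads ballistically in all upstream and transverse directions.
In a channel of arbitrary width, the same ball generates a planar front and reverses a volume proportional to time.
For the particle system at high density, the large deviation cost of reversing a fixed fraction of the flock is therefore bounded independently of the width.
The equations have no comparison principle, and the proof relies on the monotonicity of a weighted Dirichlet quotient.
\end{abstract}

\section{Introduction}

Self-propelled particles that align with their neighbors can move coherently over distances much larger than their interaction range \cite{Vicsek,TonerTu}.
Such a flock is a true phase of matter only if it survives the large local fluctuations that occur somewhere in any large system.
For the equilibrium Ising model in dimension $d\ge2$ this is ensured by surface tension: every finite droplet of the minority phase shrinks, and the cost of reversing a fixed fraction of the sample grows with its cross-section.

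The active Ising model of Solon and Tailleur \cite{ST13,ST15} is the basic flocking model with the same discrete symmetry.
It can be studied at two levels.
At the microscopic level, particles diffuse on a lattice, drift to the left or to the right according to their spins, and align their spins on each site.
At the hydrodynamic level, the densities of the two species solve a reaction-advection-diffusion system (see also \cite{KEBT}).
This system is neither order-preserving nor of gradient type, so the usual tools for large perturbations do not apply to it.

Numerical work has shown that flocks can be fragile \cite{Codina,Besse}.
The work closest to ours is that of Benvegnen \textit{et al.} \cite{Benvegnen}.
They observe in two-dimensional simulations that a counter-propagating droplet grows ballistically.
They describe its planar walls by an approximate mechanical analogy and its shape by a self-similar ansatz, and they conclude that flocks with a discrete symmetry are metastable in all dimensions.
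They also point out that the stability of their growing droplet remains to be confirmed beyond two dimensions.
Later studies address pinned interfaces \cite{WooNoh} and flocks with a continuous symmetry, where droplets may be torn apart, evaporate from their sides or stop widening \cite{Granek,Duan}.
These examples show that the existence of a planar wall does not imply the growth of a droplet.
To our knowledge, that growth has not been proved for any choice of the parameters in dimension $d\ge2$.

The mathematical theory of invasion mostly concerns scalar equations \cite{AW,FM,Wang} and gradient systems.
The exponentially weighted energy that we use comes from that theory \cite{FM,Muratov,GR,MN}.
The idea of following the ratio of an energy to a squared norm is borrowed from the study of backward uniqueness \cite{BT}.

We consider three questions:
\begin{enumerate}
\item Does a finite droplet keep growing, and how fast?
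\item Does a droplet of fixed size reverse a macroscopic part of an arbitrarily wide flock?
\item Does the cost of such a reversal in the particle system stay bounded as the system grows?
\end{enumerate}

We answer them positively in every dimension $d\ge2$ and at every subcritical temperature, provided that the self-propulsion speed $v$ exceeds a threshold that does not depend on the size of the system.
In the whole space, seen from the reversed particles, the droplet advances forever in all upstream and transverse directions, at a speed close to that of an explicit scalar bistable equation (Theorem~\ref{thm:space}).
In a channel of any width it converges to a planar front, followed by a reversed slab of linearly growing length (Theorem~\ref{thm:channel}).
The resulting bound on the large deviation cost does not depend on the width (Theorem~\ref{thm:ld}).
We do not treat small $v$, and in the whole space we do not describe the interior or the wake of the droplet.

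The mechanism is simple.
When $v$ is large, the flock streams through the droplet so fast that it acts as a reservoir, and this turns a symmetric system into an asymmetric bistable equation that favors the droplet.
The difficulty is that this approximation is valid only on bounded time intervals, since the droplet eventually casts a shadow on itself.
We show instead that a weighted Dirichlet quotient, which is dominated by the exposed part of the droplet, stays small for all time.

Section~\ref{sec:model} introduces the model and section~\ref{sec:wave} its traveling waves.
The Dirichlet quotient is studied in section~\ref{sec:energy}.
Sections~\ref{sec:space}, \ref{sec:channel} and \ref{sec:ld} answer the three questions in turn, and section~\ref{sec:conclusion} lists what remains open.
The coercivity estimate behind the whole argument is proved in the appendix.

\section{Model and Hydrodynamic Equations}
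\label{sec:model}

Particles with spins $s=\pm1$ move without exclusion on the lattice $k^{-1}\mathbb{Z}^d$, $d\ge2$.
A particle jumps in the unit lattice direction $e$ at rate $k^2+ksv(e\cdot e_1)/2$.
It flips its spin at rate $\exp(-\beta sp)$, where the polarization $p$ is the mean spin on its site.
When the number of particles per site and then $k$ go to infinity, the densities $a$ and $b$ of the spins $-1$ and $+1$ satisfy
\begin{equation}
\label{eq:model}
\partial_ta-v\partial_1a=\Delta a+R(a,b),\qquad
\partial_tb+v\partial_1b=\Delta b-R(a,b),
\end{equation}
where
\[
R(a,b)=be^{-\beta p}-ae^{\beta p}=(a+b)(p\cosh\beta p-\sinh\beta p),\qquad p=\frac{b-a}{a+b}.
\]
These are equations (1)--(2) of \cite{Benvegnen}, with $\rho=a+b$, $m=b-a$ and the coordinates rescaled so that the diffusion coefficients are one.
The P\'eclet number is $v^2$.

The function $R$ is antisymmetric, homogeneous of degree one, and Lipschitz in each variable on $[0,\infty)^2$, with a constant $\Lambda$.
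Bounded nonnegative data give unique global nonnegative solutions.
The difference of two solutions solves a linear parabolic system with bounded coefficients, and the maximum principle gives the following propagation bound.
\begin{enumerate}
\item[(P)] If both components of the difference are initially bounded in modulus by a positive combination of functions $e^{-n\cdot x}$ with $|n|=1$, then at time $t$ they are bounded by $e^{(1+v+2\Lambda)t}$ times this combination.
\end{enumerate}

We fix $\beta>1$.
The equation $p=\tanh\beta p$ then has three simple roots $0,\pm p_0$, and we set $q=(1-p_0)/(1+p_0)$.
By homogeneity we can take the right-moving flock to be $(a,b)=(q,1)$.
It is stable under uniformly small perturbations, because $(R,-R)$ does not point out of the rectangle $[(1-\eps)q,(1+\eps)q]\times[1-\eps,1+\eps]$ when $\eps$ is small.
We perturb it by giving spin $-1$ to all the particles in a ball, without adding any mass:
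\begin{equation}
\label{eq:data}
a(0,\cdot)=q+\mathbf{1}_{B_{r_0}},\qquad b(0,\cdot)=1-\mathbf{1}_{B_{r_0}}.
\end{equation}
The radius $r_0$ depends only on $\beta$ and $d$ and is chosen in the next section.

Throughout, $w=2v$ is large.
The letters $C$ and $\kappa$ denote positive constants that may change from line to line.
Unless a subscript indicates otherwise, they do not depend on $w$, on time, or on the width of the domain.

\section{Traveling Wave Analysis}
\label{sec:wave}

\subsection{The limiting scalar equation}
Let $f_*(a)=R(a,1)$.
This function has three simple zeros $q<1<1/q$, with $f_*'<0$ at $q$ and $1/q$, and $f_*(a)\sim-e^{-\beta}a$ at infinity.
Antisymmetry and homogeneity give $f_*(1/s)=-f_*(s)/s$.
Since $f_*<0$ on $(q,1)$,
\begin{equation}
\label{eq:unbalanced}
\int_q^{1/q}f_*(a)\,da=\int_q^1f_*(s)(1-s^{-3})\,ds>0.
\end{equation}
Thus the state $(1/q,1)$, whose polarization is $-p_0$, is favored at every $\beta>1$.

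We use two classical facts on such bistable nonlinearities \cite{AW,FM}.
First, there is a unique $c_*>0$ for which $U_*''-c_*U_*'+f_*(U_*)=0$ has a solution increasing from $q$ to $1/q$, and this solution is unique up to translation.
Second, fix $a_\flat$ with $1<a_\flat<\min(1+q,1/q)$.
If $r_0\ge1$ is large enough, then the solution of $\partial_t\varphi=\Delta\varphi+f_*(\varphi)$ in $\RR^d$ with $\varphi(0)=q+(a_\flat-q)\mathbf{1}_{B_{r_0}}$ satisfies
\begin{equation}
\label{eq:AW}
\lim_{t\to\infty}\ \min_{|x|\le c't}\varphi(t,x)=1/q\qquad\text{for all }0<c'<c_*.
\end{equation}
We fix such an $r_0$.

\subsection{The planar front}
\begin{proposition}
\label{prop:front}
For large $w$, (\ref{eq:model}) has a solution $a=U(z)$, $b=S(U(z))$, $z=x_1+(v+c)t$, where $U$ increases from $q$ to some $a_1$, $S(q)=1$ and $S(a_1)=b_1:=qa_1$.
We have $U'=P(U)$, and $\|S-1\|_{C^4}\le C/w$ on $[q,a_1]$.
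As $w\to\infty$, $c\to c_*$, $a_1\to1/q$, and $P$ converges in $C^4$ to the corresponding function for $U_*$.
\end{proposition}

\begin{proof}
The profile equations are $ca'=a''+R$ and $(c+w)b'=b''-R$.
Their sum integrates to $a'+b'=c(a-q)+(c+w)(b-1)$.
With $\epsilon=1/(c+w)$ and $b=1+\epsilon\xi$ we obtain
\[
a'=\pi,\qquad\pi'=c\pi-R(a,1+\epsilon\xi),\qquad\epsilon\xi'=\xi+c(a-q)-\pi.
\]
The plane $\xi=\pi-c(a-q)$ is normally hyperbolic.
By Fenichel's theorem \cite{Fenichel}, any compact part of it persists for small $\epsilon$ as a locally invariant graph $\xi=\Xi(a,\pi,c,\epsilon)$, of any prescribed finite smoothness, that contains all the nearby equilibria.
The flow on this graph is a regular perturbation of $a'=\pi$, $\pi'=c\pi-f_*(a)$.
The saddle connection $U_*$ is transverse with respect to $c$, because its Melnikov integral $\int e^{-c_*z}U_*'^2dz$ is nonzero.
It therefore persists for a speed $c(\epsilon)$ close to $c_*$, and $w=1/\epsilon-c(\epsilon)$ takes all large values.
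The connection is a graph $\pi=P(a)$, smooth up to its endpoints by the stable manifold theorem.
We set $S(a)=1+\epsilon\Xi(a,P(a),c,\epsilon)$.
\end{proof}

We extend $P$ by zero, and we extend $S$ to $[0,\infty)$ with the same bound and with $S=1$ for $a\ge2/q$.
Let $f(a)=R(a,S(a))$, which is $C^4$-close to $f_*$.
On $[q,a_1]$ the profile equations read
\begin{equation}
\label{eq:profile}
f=cP-PP',\qquad(1+S')P=c(a-q)+(c+w)(S-1).
\end{equation}
Since $f'(q)<0$, the first one gives $P'(q)>c$.
We call $(f,c,U,P,a_1)$ the \emph{front data}.
We include among them the limiting data built on $f_*$, which correspond to $w=\infty$.

\section{Weighted Energy Analysis}
\label{sec:energy}

\subsection{Functionals and coercivity}
Let $Y$ be $\RR^{d-1}$ or the torus $(\RR/L\mathbb{Z})^{d-1}$.
On $\RR\times Y\ni(z,y)$ we use the measure $d\mu=e^{-cz}dz\,dy$, and we write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2(\mu)$.
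The operator $A=\Delta-c\partial_z$ is self-adjoint, and
\begin{equation}
\label{eq:basic}
\la A\phi,\phi\ra=-\|\nabla\phi\|^2,\qquad
\la\phi_z,\phi\ra=\frac c2\|\phi\|^2,\qquad
\|\phi\|\le\frac2c\|\phi_z\|.
\end{equation}
Let $a\ge0$ be a function with $u:=a-q\in H^2(\mu)$.
We denote by $[a]$ its pointwise projection onto $[q,a_1]$, and we set $a^\perp=a-[a]$, $\Phi(a)=\int_q^aP$ and
\[
G=Aa+f(a),\quad Q=a_z-P(a),\quad F=\int\Phi(a)\,d\mu,\quad
E=\int\Big(\frac12|\nabla a|^2-\int_q^af\Big)d\mu.
\]
Note that $\Phi(a)\asymp([a]-q)^2$, $-f(a)a^\perp\asymp(a^\perp)^2$ and $\la P(a),a_z\ra=cF$.
Completing the square with (\ref{eq:profile}) gives
\begin{equation}
\label{eq:square}
E=\frac12\|\nabla_ya\|^2+\frac12\|Q\|^2-\int\!\int_{[a]}^af\;d\mu
\ \asymp\ \|\nabla_ya\|^2+\|Q\|^2+\|a^\perp\|^2,
\end{equation}
\begin{equation}
\label{eq:norms}
\|a_z\|^2+\|P(a)\|^2=\|Q\|^2+2cF\le2(E+cF),\qquad\kappa F\le\|u\|^2\le C(E+F).
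\end{equation}
The gradient of $E$ is $-G$, and translating $a$ by $s$ in $z$ multiplies $E$ by $e^{cs}$.
Hence
\begin{equation}
\label{eq:poho}
\la G,a_z\ra=-cE,\qquad\text{so that}\qquad E^2\le C(E+F)\|G\|^2.
\end{equation}
The following estimate requires no closeness of $a$ to a front.

\begin{proposition}
\label{prop:coercive}
There are $w_0,\sigma_0,C>0$ such that, for all front data with $w_0\le w\le\infty$, all $Y$, all $a$ as above and all $\sigma\in[0,\sigma_0]$,
\[
\|Q\|+\|a^\perp\|+\|\Delta_ya\|+\sigma\|a_z\|\le C\|G+\sigma a_z\|.
\]
\end{proposition}
\begin{proof}
It is given in Appendix~\ref{app}.
\end{proof}

Suppose that $F>0$ and $E\le\nu_0F$.
If the constant $\nu_0$ is small, then $\sigma=cE/\|a_z\|^2\le\sigma_0$ by (\ref{eq:basic}) and (\ref{eq:norms}).
By (\ref{eq:poho}) and the proposition,
$\|G\|^2=\sigma^2\|a_z\|^2+\|G+\sigma a_z\|^2\ge(1+C^{-2})\sigma^2\|a_z\|^2$.
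The Cauchy--Schwarz inequality in (\ref{eq:poho}) is thus improved by a fixed $\kappa_0>0$:
\begin{equation}
\label{eq:angle}
cE\le(1-\kappa_0)\|G\|\,\|a_z\|.
\end{equation}
We fix $\nu_0\le1$ so small that also $(1-\kappa_0)(1+\nu_0/c)\le1-\kappa_0/2$.

\subsection{Two moving frames}
Let $(a,b)$ solve (\ref{eq:model})--(\ref{eq:data}) and let $x'=x+vte_1$.
Given a unit vector $n$, let $z=ct-n\cdot x'$ and let $y$ be the component of $x'$ orthogonal to $n$.
In these coordinates
\begin{equation}
\label{eq:frame}
\partial_ta=Aa+R(a,b),\qquad\partial_tb=Ab-w\,e_1\cdot\nabla b-R(a,b),
\end{equation}
where $e_1\cdot\nabla$ is $-n_1\partial_z$ plus a derivative in $y$.
We use two frames.
\begin{description}
\item[Frame I.] The domain is $\RR^d$ and $n_1\le-\theta$, for a fixed $\theta>0$ on which the constants may depend.
We take the limiting front data, and we set $\psi=b-1$ and $\iota=1$.
\item[Frame II.] The domain is $\RR\times(\RR/L\mathbb{Z})^{d-1}$ with $L>2r_0$, and $n=-e_1$.
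We take the front data of Proposition~\ref{prop:front}, and we set $\iota=0$ and
\[
\psi=b-1-\cK u,\qquad\cK=-(c+w-\partial_z)^{-1}(c-\partial_z).
\]
\end{description}
Since $R$ is Lipschitz, $u$ and $b-1$ belong to $C((0,\infty);H^2(\mu))\cap C^1((0,\infty);L^2(\mu))$.
In both frames, (\ref{eq:basic}) and $|R|\le\Lambda(|u|+|b-1|)$ give
\begin{equation}
\label{eq:bdamp}
\frac d{dt}\|b-1\|^2\le-\kappa w\|b-1\|^2+\frac Cw\|u\|^2.
\end{equation}

\begin{lemma}
\label{lem:errors}
In both frames $\partial_ta=G+J$, where
\[
\|J\|\le\Lambda\|\psi\|+\frac Cw\|G\|,\qquad
\frac d{dt}\|\psi\|^2\le-\kappa w\|\psi\|^2+\frac Cw\big(\|G\|^2+\iota(E+F)\big).
\]
\end{lemma}

\begin{proof}
We have $J=R(a,b)-f(a)$.
In frame I the claims follow from (\ref{eq:bdamp}) and (\ref{eq:norms}).
Consider frame II.
By (\ref{eq:basic}), $(c+w-\partial_z)^{-1}$ has norm at most $1/w$.
We compute
\[
(c+w-\partial_z)\big(1+\cK u-S(a)\big)=(1+S')Q+\big\{(1+S')P-cu-(c+w)(S-1)\big\}.
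\]
The expression in braces is a Lipschitz function of $a$, uniformly in $w$, and it vanishes on $[q,a_1]$ by (\ref{eq:profile}).
Therefore
\begin{equation}
\label{eq:slave}
\|b-S(a)\|\le\|\psi\|+\frac Cw\big(\|Q\|+\|a^\perp\|\big),
\end{equation}
and Proposition~\ref{prop:coercive} with $\sigma=0$ gives the bound on $J$.
Adding the two equations (\ref{eq:frame}), we find
\[
(\partial_t-A+w\partial_z)\psi=-(1+\cK)(\partial_t-\Delta_y)u.
\]
The operator $1+\cK=w(c+w-\partial_z)^{-1}$ has norm at most one.
By Proposition~\ref{prop:coercive}, the right-hand side has norm at most $C(\|G\|+\|\psi\|)$.
We conclude by testing with $\psi$.
\end{proof}

\subsection{The Dirichlet quotient}
We define
\[
\nu=\frac{E+\|\psi\|^2}F,\qquad\cD=\frac{\|G\|^2+w\|\psi\|^2}F.
\]

\begin{proposition}
\label{prop:quotient}
Let $w$ be large enough, independently of $n$ and $L$.
There is a time $t_0\le C$ with $|\log F(t_0)|\le C$ such that, for all $t\ge t_0$, we have $F>0$, $\nu\le\nu_0$ and
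\begin{equation}
\label{eq:quotient}
\frac{d\nu}{dt}\le-\kappa\cD+\frac{C\iota}w,\qquad\nu^2\le C\cD,\qquad
\Big|\frac d{dt}\log F\Big|\le C\sqrt{\cD}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the inequalities hold while $\nu\le\nu_0$.}
We have $E'=-\la G,G+J\ra$ and $F'=\la P(a),G+J\ra$, with $\|P(a)\|^2\le CF$.
This gives the third inequality, and the second follows from (\ref{eq:poho}).
By (\ref{eq:norms}), $\|a_z\|\|P(a)\|\le cF(1+\nu_0/c)$.
With (\ref{eq:angle}) we deduce
\[
\nu\|P(a)\|\le(1-\kappa_0/2)\|G\|+C\|\psi\|.
\]
Lemma~\ref{lem:errors} now yields
\[
F\nu'=E'+(\|\psi\|^2)'-\nu F'
\le-\Big(\frac{\kappa_0}2-\frac Cw\Big)\|G\|^2+C\|G\|\|\psi\|-(\kappa w-C)\|\psi\|^2+\frac{C\iota}wF.
\]
For large $w$ this is the first inequality.
In particular $\nu'<0$ when $\nu=\nu_0$, and $\cD$ is integrable on bounded intervals, so that $F$ cannot reach zero.
It remains to find a time at which $\nu\le\nu_0/2$.

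\emph{Step 2: approximation on a bounded interval $[0,T]$.}
By (\ref{eq:frame}), (\ref{eq:bdamp}) and Gronwall's lemma, $\|u\|\le C_T$ and $\|b-1\|^2\le Ce^{-\kappa wt}+C_T/w^2$.
Parabolic smoothing gives $E(1)\le C$ and $\|u\|_{H^1(\mu)}\le C_T$ on $[1,T]$.
Since $|S(a)-1|\le C|u|/w$, we obtain $\int_0^T\|J\|^2dt\le C_T/w$, and also $\|\psi\|\le C_T/w$ on $[1,T]$.

Let $\tilde a$ solve $\partial_t\tilde a=A\tilde a+f_*(\tilde a)$ with $\tilde a(0)=a(0)$.
Then $\|a-\tilde a\|\le C_T/\sqrt w$ by Gronwall's lemma, and $\tilde a\ge\varphi(t,x')$ by the scalar comparison principle.
As $\sqrt\Phi$ is Lipschitz and $\varphi>q$, we have $F\ge\kappa_T>0$ on $[1,T]$ for large $w$.
Moreover, let $\eps>0$.
If $T$ and then $w$ are large, (\ref{eq:AW}) shows that $\tilde a(T)\ge1$ on $\{|z-\eps T|\le1,\ |y|\le1\}$, and so $F(T)\ge\kappa e^{-c\eps T}$.

\emph{Step 3: the quotient becomes small.}
Assume that $E>\nu_0F/4$ on $[1,T]$.
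By (\ref{eq:poho}), $\|G\|^2\ge2\kappa_1E$ for a constant $\kappa_1>0$, so $E'\le-\kappa_1E+\|J\|^2$.
Hence
\[
\kappa e^{-c\eps T}\le E(T)\le Ce^{-\kappa_1T}+C_T/w.
\]
This is false if we choose $\eps$ with $c\eps\le\kappa_1/2$, then $T$ large, then $w$ large.
So $E\le\nu_0F/4$ at some $t_0\in[1,T]$, and $\|\psi\|^2\le\nu_0F/4$ at that time by Step 2.
\end{proof}

\section{Ballistic Spreading in the Whole Space}
\label{sec:space}

\begin{theorem}
\label{thm:space}
Let $d\ge2$, $\beta>1$ and $\eps>0$.
There is $v_0$ such that, for every $v\ge v_0$, the solution of (\ref{eq:model})--(\ref{eq:data}) in $\RR^d$ has the following properties.
\begin{enumerate}
\item For all large $t$ and every unit vector $n$ with $n_1\le0$, there is a point $x$ with
\[
|x+vte_1-c_*tn|\le\eps t,\qquad|a(t,x)-1/q|\le\eps,\qquad|b(t,x)-1|\le\eps.
\]
\item As $t\to\infty$, $(a,b)\to(q,1)$ uniformly on the union of the half-spaces $\{n\cdot(x+vte_1)\ge(c_*+\eps)t\}$ over the unit vectors $n$ with $n_1\le-\eps$.
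\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\theta<\eps$ small, let $\delta=\theta^2$, and work in frame I, where $c=c_*$ and $a_1=1/q$.
By (\ref{eq:quotient}), $\nu'\le-\kappa\nu^2+C/w$ and $\int_{t_0}^t\cD\le C(1+t/w)$.
Hence, for large $t$ and uniformly over $n_1\le-\theta$,
\begin{equation}
\label{eq:late}
\nu\le C/\sqrt w,\qquad|\log F|\le Ct/\sqrt w.
\end{equation}

The pair $e^{-cz/2}(u,b-1)$ solves a linear parabolic system with bounded coefficients, and its norm in $L^2(dz\,dy)$ is at most $C\sqrt F$.
By $L^2$--$L^\infty$ smoothing, $|u|+|b-1|\le C_w\exp(cz/2+Ct/\sqrt w)$.
For large $w$ this tends to zero uniformly on $\{z\le-\delta t\}$, which proves the second assertion.

Next let $\Theta(a)=([a]-q)^2e^{M[a]}$.
Since $P'(q)>c$ and $P>0$ on $(q,a_1)$, for $M$ large we have
$\Theta'P-c\Theta=(2P/u+MP-c)\Theta\ge\kappa\Phi$ on $(q,a_1-\delta]$.
The identity $c\int\Theta(a)d\mu=\int\Theta'(a)(P(a)+Q)d\mu$ then gives
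\[
\kappa F\le C_\delta\,\mu\{a>a_1-\delta\}+C_\delta\sqrt{EF}.
\]
By Chebyshev's inequality, the sets $\{a>a_1+\delta\}$ and $\{|b-1|>\delta\}$ have $\mu$-measure at most $C_\delta\nu F$.
So, for large $w$, the set $\Omega_t=\{|a-a_1|\le\delta,\ |b-1|\le\delta\}$ satisfies $\mu(\Omega_t)\ge\kappa_\delta F$.
Its Lebesgue measure is at most $C_wt^d$ by (P).
By (\ref{eq:late}) it contains a point with $z\le\delta t$.

Take $n$ with $n_1\le-2\theta$, and let $\xi=x'/t$ for this point.
We have $n\cdot\xi\ge c_*-\theta^2$.
The upper bound proved above gives $n'\cdot\xi\le c_*+\theta^2$ for every unit vector $n'$ at an angle at most $\theta$ from $n$.
These inequalities imply $|\xi-c_*n|\le C'\theta$, where $C'$ depends only on $c_*$.
Every unit vector with $n_1\le0$ is within $3\theta$ of such an $n$, so the first assertion follows for small $\theta$.
\end{proof}

\section{Reversal in a Channel of Arbitrary Width}
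\label{sec:channel}

\begin{theorem}
\label{thm:channel}
Let $d\ge2$ and $\beta>1$.
There is $v_0$ such that the following holds for every $v\ge v_0$ and every $L>2r_0$.
For the solution of (\ref{eq:model})--(\ref{eq:data}) in $\RR\times(\RR/L\mathbb{Z})^{d-1}$ there is $h\in\RR$ such that, with $z=x_1+(v+c)t$,
\[
\lim_{t\to\infty}\ \sup_{z\le ct/5}\Big(|a-U(z+h)|+|b-S(U(z+h))|\Big)=0.
\]
In particular, the polarization tends to $-p_0$ uniformly on the slab $\{ct/10\le z\le ct/5\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: convergence to the front.}
We work in frame II.
By (\ref{eq:square}), Proposition~\ref{prop:coercive} and $\|\nabla_ya\|\le L\|\Delta_ya\|$, we have $\nu\le CL^2\cD$.
By (\ref{eq:quotient}), $\nu(t)$ and $\int_t^{t+1}\cD$ decay exponentially.
Hence $F$ has a finite positive limit, and $\|\partial_ta\|\le C\sqrt{F\cD}$ is integrable.
So $u$ converges in $L^2(\mu)$.
Since $E\to0$, (\ref{eq:square}) shows that the limit of $a$ is independent of $y$, takes values in $[q,a_1]$ and solves $a_z=P(a)$.
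It is not constant, because $0<\lim F<\infty$.
It is thus a translate of $U$, and we may assume that it is $U$.
By (\ref{eq:slave}), $\|b-S(U)\|\to0$.
Applying $L^2$--$L^\infty$ smoothing to the difference of the two solutions, we get
\begin{equation}
\label{eq:supconv}
\sup e^{-cz/2}\big(|a-U|+|b-S(U)|\big)\longrightarrow0.
\end{equation}

\emph{Step 2: barriers behind the front.}
Fix $0<\lambda\le c_*/4$ with $\lambda^2<|f_*'(1/q)|$.
By (\ref{eq:unbalanced}) there is a smooth $\tilde f\le f_*$ on $[0,1/q]$, equal to $\lambda^2(1/q-s)$ near $s=1/q$, with $\int_s^{1/q}\tilde f>0$ for all $s\in[0,1/q)$.
The solution of $W''+\tilde f(W)=0$ that equals $1/q-e^{\lambda\xi}$ near $\xi=-\infty$ decreases and reaches zero at some $\xi_0$.
We set $W=0$ for $\xi>\xi_0$, and $\chi=e^{\lambda\xi}+e^{c\xi/2}$.
For $\xi<\xi_0$ we have $-W'\asymp1/q-W\asymp\chi$.

Let $\eps>0$ be small and $\xi=z-z_0-c(t-t_1)/4$.
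Define
\begin{align*}
\overline a&=(1+\eps)a_1+\chi,&\overline b&=(1+\eps)b_1+\chi/\sqrt w,\\
\underline a&=(1-\eps)b_1W,&\underline b&=\big((1-\eps)b_1-\chi/\sqrt w\big)_+.
\end{align*}
Note that $(\partial_t-A)\chi\ge0$ and $0\le(1-\eps)a_1-\underline a\le C\chi$.
We check three families of inequalities, for arbitrary values $a\in[\underline a,\overline a]$ and $b\in[\underline b,\overline b]$.

First, $b\le q\overline a$, so $R(\overline a,b)\le0\le(\partial_t-A)\overline a$.

Second, if $|a'-a_1|\le\eps a_1$, then $R(a',(1+\eps)b_1)\ge0\ge R(a',(1-\eps)b_1)$.
Since $a$ is within $C\chi$ of such an $a'$, we get $-R(a,\overline b)\le C\chi$ and $-R(a,\underline b)\ge-C\chi$.
For large $w$ this gives
\[
(\partial_t-A+w\partial_z)\overline b\ge\lambda\sqrt w\chi\ge-R(a,\overline b),
\]
and the opposite inequality for $\underline b$ where $\underline b>0$.

Third, where $\underline a>0$, homogeneity gives
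\[
(\partial_t-A)\underline a=(1-\eps)b_1\Big(\frac{3c}4W'+\tilde f(W)\Big)\le R(\underline a,(1-\eps)b_1)-\kappa\chi.
\]
The derivative $\partial_bR$ is bounded, and it is positive near $(a_1,b_1)$ by Euler's identity.
So $\partial_bR(\underline a,b')\ge-C\chi$ for $|b'-b_1|\le\eps b_1$, and
$R(\underline a,b)\ge R(\underline a,(1-\eps)b_1)-C(\eps+w^{-1/2})\chi$.
Hence $(\partial_t-A)\underline a\le R(\underline a,b)$.

\emph{Step 3: conclusion.}
We choose $z_0$ and then $t_1$ large.
By (\ref{eq:supconv}), the solution lies between the barriers on the parabolic boundary of $\{z>z_0,\ t>t_1\}$.
The four functions $(a-\overline a)_+$, $(\underline a-a)_+$, $(b-\overline b)_+$, $(\underline b-b)_+$ are bounded on bounded time intervals.
By Step 2, each is a subsolution of a drift-diffusion equation whose source is $C$ times their sum.
They vanish by the maximum principle and Gronwall's lemma.
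Thus $|a-a_1|+|b-b_1|\le C(\eps+\chi)$ for $z\ge z_0$ and $t\ge t_1$.
Since $\chi\to0$ uniformly on $\{z\le ct/5\}$ and $\eps$ is arbitrary, this and (\ref{eq:supconv}) prove the theorem.
\end{proof}

\section{Large Deviations of the Particle System}
\label{sec:ld}

We return to the particle system, on a torus of integer length $\ell$ in the direction $e_1$ and integer width $L$ in the other directions.
We start it from the ordered phase at density of order $N$: the numbers of spins $-1$ and $+1$ on the sites are independent Poisson variables with means $qNk^{-d}$ and $Nk^{-d}$.
Let $\mathcal{E}$ be the event that, at time $T=\ell/(8v)$, a fraction at least $c_*/(100v)$ of the sites have polarization below $-p_0/2$.

\begin{theorem}
\label{thm:ld}
Let $d\ge2$, $\beta>1$, and let $v$ be large enough, depending only on $d$ and $\beta$.
For every $L>2r_0$, all $\ell\ge\ell_0(L,v)$ and all $k\ge k_0(L,\ell,v)$,
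\[
\liminf_{N\to\infty}\frac1N\log\mathbf{P}(\mathcal{E})\ge-I_0,\qquad I_0=2|B_{r_0}|(1+q)\log(1+1/q).
\]
\end{theorem}

\begin{proof}
The solution of (\ref{eq:model})--(\ref{eq:data}) on the torus lifts to the channel, with additional balls at distance at least $\ell-r_0$ from the origin.
By (P), on $\{|x_1|\le2vT\}$ at time $T$ it differs from the solution of Theorem~\ref{thm:channel} by at most $Ce^{(1+2\Lambda-5v)T}$.
So, for large $\ell$, it is close to $(a_1,b_1)$ on a fraction $c/(80v)>c_*/(100v)$ of the torus.

Let $\tilde{\mathbf P}$ be the law of the process when the initial means are replaced by $(1+q)Nk^{-d}$ and $0$ on the sites of $B_{r_0}$.
The process is a density-dependent Markov chain with Lipschitz rates.
By Kurtz's law of large numbers \cite{Kurtz}, its occupation numbers divided by $Nk^{-d}$ converge in probability, as $N\to\infty$, to the solution of the centered finite difference version of (\ref{eq:model})--(\ref{eq:data}).
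This solution converges in $L^2$ to that of (\ref{eq:model})--(\ref{eq:data}) as $k\to\infty$, by Fourier series for the linear part and Gronwall's lemma.
Hence $\tilde{\mathbf P}(\mathcal{E})\to1$ when $k$ is large.

The relative entropy $\mathcal H$ of $\tilde{\mathbf P}$ with respect to $\mathbf P$ is $Nk^{-d}(1+q)\log(1+1/q)$ per site of the ball, so $\mathcal H\le NI_0$ for large $k$.
The entropy inequality $\tilde{\mathbf P}(\mathcal{E})\log(1/\mathbf{P}(\mathcal{E}))\le\mathcal H+\log2$ completes the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

At large P\'eclet number, the ordered state of the active Ising hydrodynamics is metastable at every subcritical temperature and in every dimension $d\ge2$.
It resists small perturbations, but one reversed ball of fixed radius spreads forever.
In a long channel of any width this ball reverses a fixed fraction of the volume, at a large deviation cost that does not grow with the cross-section.

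Three parts of the picture proposed in \cite{Benvegnen} remain unproved: droplet growth at small P\'eclet number, the full self-similar shape in the whole space, and the absence of ordered stationary states for the infinite particle system at fixed density.

\appendix

\section{Proof of Proposition \ref{prop:coercive}}
\label{app}

The idea is that, on each line parallel to the $z$-axis, either $a$ is close to a planar front or the line is negligible compared with $G+\sigma a_z$.
A Cole--Hopf transform of the position of the front then reduces the estimate to an inequality for positive functions of $y$.

\subsection{A Liouville property}
We call \emph{wave} a solution of $\Delta a-c_*a_z+f_*(a)=0$ in $\RR^d$ with $q\le a\le1/q$.
Waves form a translation invariant compact subset of $C^2_{\rm loc}$.
Fix $\delta_0>0$ such that $f_*'<0$ on $[q,q+\delta_0]$ and on $[1/q-\delta_0,1/q]$.
We have the following maximum principle.
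\begin{enumerate}
\item[(M)] Let $a,\tilde a$ be waves. If at every point one of the inequalities $a\le\tilde a$, $a\le q+\delta_0$, $\tilde a\ge1/q-\delta_0$ holds, then $a\le\tilde a$ everywhere.
\end{enumerate}
Indeed, $(a-\tilde a)_+$ is then a bounded subsolution for $\Delta-c_*\partial_z-\kappa$.

By Harnack's inequality for $1/q-a$, there is $\delta_1>0$ such that $a(x)\ge1/q-\delta_1$ implies $a\ge a_\flat$ on $B_{r_0}(x)$.
We call such a point $x$ a \emph{seed}.
The function $a(z+c_*t,y)$ solves the same equation as $\varphi$.
By comparison and (\ref{eq:AW}), for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}
\label{eq:cone}
a(x+(z,y))\ge1/q-\eps\qquad\text{if $x$ is a seed and }z\ge C_\eps+\eps|y|.
\end{equation}

Wang \cite{Wang} proves that a wave is planar if its supremum is $1/q$ and it tends to $q$ uniformly away from its seeds.
We need a version with a weaker assumption.
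Its last step uses the sliding method \cite{BN}, as in \cite{Wang}.

\begin{lemma}
\label{lem:liouville}
There is $\alpha_0>0$ such that every wave $a\not\equiv q$ with $a-q=O(e^{c_*z/2+\alpha_0|y|})$ is a translate of $U_*(z)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} There is $M$ such that a wave with $a(0)\ge q+\delta_0$ and $a\le q+\delta_0$ on $B_M\cap\{z<-1\}$ has a seed in $B_M$.
Otherwise, by compactness, some wave satisfies $a(0)\ge q+\delta_0$, $a\le q+\delta_0$ for $z<-1$, and $a\le1/q-\delta_1$ everywhere.
By (M), $a\le U_*(z+\tau)$ for large $\tau$.
For the smallest such $\tau$, (M) shows that the infimum of $U_*(z+\tau)-a$ over $\{z\ge-1\}$ is zero.
Along a minimizing sequence $z$ is bounded.
Translating in $y$, we obtain a wave bounded by $1/q-\delta_1$ that touches $U_*(z+\tau)$ from below.
This contradicts the strong maximum principle.

\emph{Step 2.} Let $m=\min(\delta_0,1/(2M))$ and $\alpha_0=c_*m/2$, and let $a$ be as in the lemma.
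The set $\Sigma=\{a\ge q+\delta_0\}$ is nonempty by (M), and it is contained in $\{-z\le C+m|y|\}$.
Define
\[
H(y)=\max_{(z',y')\in\Sigma}\big(-z'-2m|y-y'|\big).
\]
Step 1 applies at a maximizer $(z',y')$ and provides a seed within distance $M$.
By (\ref{eq:cone}) with $\eps=m$, $H(y)\ge-z'-C-m|y-y'|$, and therefore $|y-y'|\le C$.
So every point $(-H(y),y)$ is within bounded distance of a seed.
By (\ref{eq:cone}) again, $a\to1/q$ uniformly as $z+H(y)\to+\infty$, and
\begin{equation}
\label{eq:sublinear}
|H(y)-H(y')|\le C_\eps'+\eps|y-y'|\qquad\text{for all }y,y'\text{ and }\eps>0.
\end{equation}
By compactness and (M), $a\to q$ uniformly as $z+H(y)\to-\infty$.

\emph{Step 3.} Fix $y_0$ and let $a^\tau=a(z+\tau,y+y_0)$ for $\tau\ge0$.
If $M'$ is large, (M) shows that $a\le a^\tau$ holds everywhere as soon as it holds on the strip $\{|z+H(y)|\le M'\}$.
This is the case for large $\tau$, since $a$ stays away from $1/q$ on the strip by Harnack's inequality.
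Suppose that the smallest such $\tau$ is positive.
Then $\inf(a^\tau-a)=0$ on the strip.
By the strong maximum principle, the translates of $a$ along a minimizing sequence converge to a wave that is periodic with period $(\tau,y_0)$.
This is impossible: by (\ref{eq:sublinear}), its values at $j(\tau,y_0)$ tend to $1/q$ as $j\to+\infty$ and to $q$ as $j\to-\infty$.
Hence $a\le a^0$ for every $y_0$.
So $a$ depends only on $z$, and it connects $q$ to $1/q$.
\end{proof}

\subsection{Reduction to regular functions}
Let $a$ be as in Proposition~\ref{prop:coercive}, $A_\sigma=A+\sigma\partial_z$ and $g=A_\sigma a+f(a)$.
For $\sigma\le c/2$, (\ref{eq:basic}) gives $\la A_\sigma a,a^\perp\ra\le0$.
Testing $g$ with $a^\perp$ thus gives $\|a^\perp\|\le C\|g\|$.

Fix $M\ge2\,{\rm Lip}f$ and define
\[
\mathcal{T}a=q+(M-A_\sigma)^{-1}\big(M([a]-q)+f([a])\big).
\]
Then $q\le\mathcal{T}a\le a_1$ and $(M-A_\sigma)(a-\mathcal{T}a)=-g+Ma^\perp+f(a)-f([a])$.
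Hence $\|a-\mathcal{T}a\|_{H^2(\mu)}\le C\|g\|$.
Both sides of the inequality to be proved are Lipschitz in $H^2(\mu)$, so we may replace $a$ by $\mathcal{T}^{d+2}a$.

We lift functions on the torus to $\RR^d$.
Let $u_0=[a]-q$ and $u_j=\mathcal{T}^ja-q$ for $j\ge1$.
We have $u_j\asymp\mathsf{K}^{*j}*u_0$, where $\mathsf K$ is the kernel of $(M-A_\sigma)^{-1}$.
The function $\mathsf{K}^{*j}$ is an exponential times a Bessel kernel of order $2j$.
For $j\ge d$ it satisfies $\mathsf{K}^{*j}(x')\le C\mathsf{K}^{*j}(x)$ whenever $|x-x'|\le1$.
The same inequality therefore holds for $u_d,u_{d+1},u_{d+2}$, and it implies $u_d+u_{d+1}\le Cu_{d+2}$.
Interior elliptic estimates then show that, apart from the trivial case $a\equiv q$, we may assume
\begin{equation}
\label{eq:regular}
q<a\le a_1,\qquad|\nabla^ja|\le Cu\quad(j=1,2,3).
\end{equation}

\subsection{Good lines}
We write $|\cdot|_y$ and $\la\cdot,\cdot\ra_y$ for the norm and the scalar product of $L^2(e^{-cz}dz)$ at fixed $y$.
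Let $U_h=U(z+h)$.
We define $Z(y)>0$ and $h(y)$ by
\[
Z^2=\int\Phi(a)e^{-cz}dz=\int\Phi(U_h)e^{-cz}dz,
\]
so that $Z$ is a constant multiple of $e^{ch/2}$.
We also set
\[
\omega=a-U_h,\qquad X^2=|\omega|_y^2+|\nabla\omega|_y^2,\qquad\mathcal{N}=f(a)-f(U_h)-f'(U_h)\omega.
\]
By (\ref{eq:regular}),
\begin{equation}
\label{eq:crude}
u\le Ce^{cz/2}Z,\qquad|\nabla Z|+|\nabla^2Z|+X+|\nabla^2\omega|_y\le CZ.
\end{equation}
Fix $\alpha=\min(\alpha_0,c_*/20)$ and let
\[
\gamma(y)^2=\int_{\RR^{d-1}}e^{-\alpha|y-y'|}|g|_{y'}^2\,dy'.
\]
We say that $y$ is \emph{$\delta$-good} if $\gamma(y)\le\delta Z(y)$.

\begin{lemma}
\label{lem:good}
For every small $\eta>0$ there is $\delta\in(0,\eta]$ such that, if $\sigma\le\delta$, $w\ge1/\delta$ and $y$ is $\delta$-good, then at $y$
\[
|\nabla h|+|\nabla^2h|\le\eta,\qquad X\le\eta Z,\qquad|\mathcal{N}|_y\le C\eta X+C_\eta\gamma.
\]
\end{lemma}

\begin{proof}
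\emph{Step 1: the best exposed line.}
Consider any sequence of such situations with $\delta\to0$.
Let $y^*$ maximize $y'\mapsto Z(y')e^{-\alpha|y-y'|}$; the maximum exists because $Z$ is bounded.
Then $Z(y^*)\ge e^{\alpha|y-y^*|}Z(y)$ and $\gamma(y^*)\le e^{\alpha|y-y^*|/2}\gamma(y)$, so $y^*$ is $\delta$-good.
By translation we may assume $y^*=0$ and $h(0)=0$.
Then $\gamma(0)\to0$ and $Z(y')\le Ce^{\alpha|y'|}$.
By (\ref{eq:crude}), $u\le Ce^{\varrho}$ with $\varrho(z,y')=cz/2+\alpha|y'|$.
Along a subsequence, $a$ converges in $C^2_{\rm loc}$ to a wave with the same bound.

\emph{Step 2: no mass escapes to $z=-\infty$.}
Let $m_j=\int_{\{\varrho\le-j\}}e^{-4\alpha|y'|}u^2d\mu$, so that $m_j\le C$.
Let $\zeta$ be $e^{-2\alpha|y'|}$ times a Lipschitz cutoff equal to one for $\varrho\le-j$ and to zero for $\varrho\ge1-j$.
For large $j$ we have $f(a)\le0$ on the support of $\zeta$.
Testing $g$ with $\zeta^2u$ and using (\ref{eq:basic}) and (\ref{eq:regular}), we get
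\[
\frac{c^2}4\|\zeta u\|^2\le\|\nabla(\zeta u)\|^2
\le(8\alpha^2+C\sigma)\|\zeta u\|^2+C(m_{j-1}-m_j)+\gamma(0)\|\zeta u\|,
\]
where the norms are taken over $\RR^d$.
Thus $m_j\le C(m_{j-1}-m_j)+C\gamma(0)^2$, and by iteration $m_j\le Ce^{-\kappa j}+C\gamma(0)^2$.
With (\ref{eq:regular}), this shows that the parts $\{z\le-j\}$ contribute negligibly to the line norms of $u$ and of its derivatives, locally uniformly in $y'$, as $j\to\infty$ and $\delta\to0$.
The parts $\{z\ge j\}$ are negligible because $u$ is bounded.

The limiting wave is therefore not $q$, and it is planar by Lemma~\ref{lem:liouville}.
It follows that $h\to0$ in $C^2_{\rm loc}$, and that $X\to0$ and $\omega\to0$ locally uniformly.
Moreover $|y|\le1$ eventually.
Otherwise, since $Z$ is nearly constant on the unit ball, a unit step from $y^*$ toward $y$ would increase $Z(y')e^{-\alpha|y-y'|}$.
This proves the first two inequalities.

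\emph{Step 3: the nonlinear term.}
We now normalize $h(y)=0$.
By Step 2 and (\ref{eq:crude}), for any fixed $z_2$ we have $|\omega(z,y)|<\eta$ for all $z\le z_2$ if $\delta$ is small.
Let $z_1>z_2$ be the first point of the line at which $|\omega|=\eta$, with $z_1=\infty$ if there is none.
Since $|\mathcal N|\le C\omega^2\le C$,
\[
|\mathcal{N}|_y\le C\eta|\omega|_y+Ce^{-cz_1/2}.
\]
Suppose that $z_1<\infty$.
We take $2\eta\le\delta_1$, and $z_2$ such that $U(z_2-C_{\eta/2})>a_1-\eta$, with the constant of (\ref{eq:cone}).
As $a\le a_1$, we must have $\omega(z_1,y)=-\eta$.
Hence
\[
a(z_1-C_{\eta/2},y)\ge a_1-2\eta,\qquad a(z_1,y)\le a_1-\eta.
\]
By (\ref{eq:cone}), no wave satisfies these two inequalities with $a_1=1/q$.
By compactness, there is $\delta'>0$ depending only on $\eta$ such that $\int_{B_{1/\delta'}(z_1,y)}g^2\,dz\,dy'\ge\delta'$ whenever $\delta\le\delta'$.
This gives $e^{-cz_1}\le C_\eta\gamma(y)^2$.
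\end{proof}

\subsection{End of the proof}
Let $\eta$ be small, take $\delta$ from Lemma~\ref{lem:good}, and let $\sigma\le\delta$ and $w\ge1/\delta$.
The constants $C$ and $\kappa$ below do not depend on $\eta$.
We write $\|\cdot\|_Y$ for the norm of $L^2(Y)$.
The function $\Gamma=|g|_y+\gamma$ satisfies $\|\Gamma\|_Y\le C\|g\|$.

\emph{The remainder $\omega$.}
The operator $\mathcal{L}=\partial_z^2-c\partial_z+f'(U_h)$ is self-adjoint on each line.
Its essential spectrum is negative and $U_h'>0$ is in its kernel.
So zero is a simple, isolated top eigenvalue, with a gap that is uniform for large $w$.
Since $\Phi'(U_h)=U_h'$, the definition of $h$ gives $|\la\omega,U_h'\ra_y|\le C|\omega|_y^2$.
On good lines, therefore, $-\la\mathcal{L}\omega,\omega\ra_y\ge\kappa(|\omega|_y^2+|\omega_z|_y^2)$.
We take the scalar product of $\omega$ with
\[
g=U_h'\Delta h+U_h''|\nabla h|^2+\Delta_y\omega+\mathcal{L}\omega+\mathcal{N}+\sigma(U_h'+\omega_z).
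\]
Using $\frac12\Delta_y|\omega|_y^2=|\nabla_y\omega|_y^2+\la\omega,\Delta_y\omega\ra_y$ and Lemma~\ref{lem:good}, we obtain on good lines
\[
\Delta_y|\omega|_y^2\ge\kappa X^2-CZ^2|\nabla h|^4-C_\eta\Gamma^2.
\]
On the other lines $Z\le\gamma/\delta$, so the same inequality holds by (\ref{eq:crude}).
Integration by parts gives
\[
\int_Y\frac{|\nabla Z|^4}{Z^2}=\int_Y\frac{{\rm div}(|\nabla Z|^2\nabla Z)}Z\le C\int_Y\frac{|\nabla Z|^2}Z|\nabla^2Z|,
\]
and hence $\|Z|\nabla h|^2\|_Y\le C\|\Delta Z\|_Y$.
Integrating the previous inequality over $Y$, we find
\begin{equation}
\label{eq:X}
\|X\|_Y\le C\|\Delta Z\|_Y+C_\eta\|g\|.
\end{equation}

\emph{The equation for $Z$.}
By (\ref{eq:profile}), $a_{zz}-ca_z+f(a)=Q_z+(P'(a)-c)Q$.
The scalar product of this expression with $P(a)$ is $-\la P'(a),Q^2\ra_y$.
Differentiating $Z^2$ twice, we get
\[
\Delta Z^2=\la P(a),g\ra_y-c\sigma Z^2+\la P'(a),Q^2+|\nabla_ya|^2\ra_y.
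\]
Here $Q=\omega_z+P(U_h)-P(a)$, so $|Q|_y\le CX$, and $\nabla_ya=U_h'\nabla h+\nabla_y\omega$.
The main part of the last term is
\[
\la P'(U_h),U_h'^2\ra_y|\nabla h|^2=\la U_h'',U_h'\ra_y|\nabla h|^2=\frac{c^2}2Z^2|\nabla h|^2=2|\nabla Z|^2.
\]
The rest is $O(X^2+ZX|\nabla h|+ZX|\nabla h|^2)$, which is $O(\eta ZX)$ on good lines.
The main part cancels against $\Delta Z^2=2Z\Delta Z+2|\nabla Z|^2$.
With $s=c\sigma/2$ we obtain
\begin{equation}
\label{eq:Z}
|\Delta Z+sZ|\le C\eta X+C_\eta\Gamma.
\end{equation}
Again this holds on the other lines by (\ref{eq:crude}).

\emph{Positivity.}
We claim that every nonnegative $Z\in H^2(Y)$ satisfies, for all $s\ge0$,
\begin{equation}
\label{eq:positive}
s\|Z\|_Y+\|\Delta Z\|_Y\le C\|\Delta Z+sZ\|_Y,
\end{equation}
with $C$ depending only on $d$.
By scaling we may assume $s=1$ and $\|Z\|_Y=1$, and it suffices to bound $\eps=\|\Delta Z+Z\|_Y$ from below.
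Duhamel's formula gives $\|e^{t\Delta}Z-e^{-t}Z\|_Y\le\eps$.
For $t\ge1$ the Gaussian form of the heat kernel gives $e^{t\Delta}Z\ge t^{-(d-1)/2}e^{\Delta}Z\ge0$.
Hence $e^{-t}+\eps\ge t^{-(d-1)/2}(e^{-1}-\eps)$, and a large fixed $t$ proves the claim.

We combine (\ref{eq:X}), (\ref{eq:Z}) and (\ref{eq:positive}), and we fix $\eta$ small.
This determines $\sigma_0$ and $w_0$, and it gives
\[
\|X\|_Y+\|\Delta Z\|_Y+\sigma\|Z\|_Y\le C\|g\|.
\]
Since $|Q|_y\le CX$ and $|a_z|_y\le CZ$, only $\Delta_ya$ remains to be estimated.
We have $|\Delta_yU_h|_y\le C(|\nabla^2Z|+Z|\nabla h|^2)$, so $\|\Delta_yU_h\|\le C\|g\|$.
Finally,
\[
\|\Delta_y\omega\|\le\|A\omega\|=\|g-\sigma a_z-\Delta_yU_h-f(a)+f(U_h)\|\le C\|g\|.
\]
Proposition~\ref{prop:coercive} is proved. \hfill$\Box$

\end{document}
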